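\documentclass[12pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\IR}{\mathbf{R}}
\newcommand{\IN}{\mathbf{N}}
\newcommand{\IC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lin}{span}

\begin{document}

\title[The theorems of Cram\'er, Marcinkiewicz and Skitovi\v{c}--Darmois]
{Generalized Gaussian random variables. The theorems of Cram\'er,
Marcinkiewicz and Skitovi\v{c}--Darmois}
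\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for noncommutative exchangeability systems containing enough
independent copies, the Skitovi\v{c}--Darmois theorem is equivalent to
Cram\'er's theorem, while Marcinkiewicz' theorem is logically independent of
both. In the $q$-Gaussian systems all three hold exactly when $q\ne0$. We also
settle a question of Lehner on the noncentral $\chi^2$-distribution.
\end{abstract}

\maketitle
\tableofcontents

In \cite{L2} Lehner examined which characterizations of the normal law survive
in the exchangeability systems of \cite{L1}. He found that the
Skitovi\v{c}--Darmois theorem on independent linear forms fails for free random
variables, and that it follows from the conjunction of the theorems of
Marcinkiewicz and Cram\'er. The free solutions were later determined by
Chistyakov and G\"otze \cite{CG}. In classical probability, Linnik \cite{Lin}
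had noticed that Cram\'er's theorem is equivalent to a special case of the
Skitovi\v{c}--Darmois theorem. The usual proofs of the general case need
Marcinkiewicz' theorem or the $\alpha$-decomposition theorem of Linnik and
Zinger, see \cite{KLR}.

Our aim is to determine the exact relation between the three theorems. In
Section~\ref{sec:linear} we remove Marcinkiewicz' theorem from Lehner's
hypothesis and prove the converse, so that the Skitovi\v{c}--Darmois theorem
and Cram\'er's theorem are equivalent. For this the system must contain
independent copies of its elements, which can always be arranged by extending
it. In Section~\ref{sec:q} we prove all three theorems for arbitrary elements of
the $q$-Gaussian von Neumann algebras with $0<|q|<1$, so the free case is the
only exception in this family. From this we deduce in Section~\ref{sec:marc}
that neither of the theorems of Cram\'er and Marcinkiewicz implies the other.
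Section~\ref{sec:chi} treats the converse problem left open at the end of
\cite{L2}. Its answer is positive for the distribution in the sense of the
system, and negative for the ordinary law.

\section{Preliminaries}

Let $(\cA,\phi)$ be a $*$-probability space. An \emph{exchangeability system}
$\cE$ consists of a $*$-probability space $\cU$, whose state we also write
$\phi$, and state preserving embeddings $X\mapsto X^{(k)}$, $k\in\IN$, of $\cA$
into $\cU$, such that
$$
\phi_\pi(X_1,\dots,X_\ell):=\phi(X_1^{(h(1))}\cdots X_\ell^{(h(\ell))})
$$
depends on $h$ only through the partition $\pi=\ker h\in\Pi_\ell$. As in
\cite{L2}, states are faithful and random variables are selfadjoint. The
\emph{cumulants} are the multilinear maps
$$
K_\pi=\sum_{\sigma\le\pi}\mu(\sigma,\pi)\,\phi_\sigma ,
$$
where $\mu$ is the M\"obius function of $\Pi_\ell$. We write
$K_\pi(X)=K_\pi(X,\dots,X)$, and $K_\ell=K_{\hat1_\ell}$ for the full cumulants.

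We use the following facts from \cite{L1}. Random variables $X_1,\dots,X_n$ are
\emph{independent} (with respect to $\cE$) if and only if
$K_\pi(X_{j(1)},\dots,X_{j(\ell)})=0$ unless $\pi\le\ker j$. A cumulant does not
change when a constant is added to an entry lying in a block of size at least
two. In the free system, $K_\pi$ vanishes if $\pi$ has a crossing, and is
otherwise the product over the blocks of the free cumulants $\kappa_m$. In
general $K_\pi$ does not factor over the blocks.

\begin{Definition}
A random variable $X$ is \emph{Gaussian} if $K_\pi(X)=0$ whenever $\pi$ has a
block of size at least three. It is \emph{centered Gaussian} if $K_\pi(X)=0$
unless $\pi$ is a pair partition. It has \emph{bounded blocks} if there is an
$m$ such that $K_\pi(X)=0$ whenever $\pi$ has a block of size greater than $m$.
\end{Definition}

\begin{Definition}
We consider three statements about $\cE$.
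\begin{enumerate}
\item[(M)] \emph{Marcinkiewicz' theorem.} Every random variable with bounded
blocks is Gaussian.
\item[(C)] \emph{Cram\'er's theorem.} If a finite sum of independent random
variables is Gaussian, then so is every summand.
\item[(SD)] \emph{The Skitovi\v{c}--Darmois theorem.} If $X_1,\dots,X_n$ are
independent, $a_j,b_j\in\IR\setminus\{0\}$, and $\sum a_jX_j$ is independent of
$\sum b_jX_j$, then every $X_j$ is Gaussian.
\end{enumerate}
\end{Definition}

The hypothesis of (M) in \cite{L2} allows arbitrary entries in the remaining
blocks of $\pi$. Our version of (M) implies that one, and our counterexamples
to (M) violate both.

\begin{Definition}
Tuples $(X_1^{[r]},\dots,X_n^{[r]})$ in $\cA$, $1\le r\le R$, are
\emph{independent copies} of $(X_1,\dots,X_n)$ if
\begin{equation}\label{eq:copies}
K_\pi(X_{j(1)}^{[r(1)]},\dots,X_{j(\ell)}^{[r(\ell)]})=
\begin{cases}
K_\pi(X_{j(1)},\dots,X_{j(\ell)})&\text{if $\pi\le\ker r$,}\\
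0&\text{otherwise.}
\end{cases}
\end{equation}
The system is \emph{ample} if every finite tuple has arbitrarily many
independent copies.
\end{Definition}

By M\"obius inversion, \eqref{eq:copies} says that $\phi_\pi$ of the copies
equals $\phi_{\pi\wedge\ker r}$ of the original variables. Every system has an
ample extension, cf.\ \cite[\S1.1]{L4}. Indeed, split $\IN$ into infinite sets
$I_0,I_1,\dots$, replace $\cA$ by the algebra generated by its images with labels
in $I_0$, and embed this algebra by bijections $I_0\to I_k$. Copies of a finite
tuple are then obtained by moving its labels to disjoint subsets of $I_0$.

Our counterexamples rest on the following consequence of a theorem of Bercovici
and Voiculescu.

\begin{Theorem}[{\cite[Thm.~2]{BV}}]\label{thm:BV}
There is $\eps_0>0$ such that every real sequence with $\kappa_1=0$,
$\kappa_2=1$ and $|\kappa_m|\le\eps_0^m$ for $m\ge3$ is the sequence of free
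cumulants of a compactly supported probability measure.
\end{Theorem}

\section{Linear forms. The Skitovi\v{c}--Darmois theorem is equivalent to
Cram\'er's theorem}\label{sec:linear}

We show that a variable occurring in two independent linear forms is always a
summand of a Gaussian variable. The idea behind the proof of Linnik and Zinger
\cite{ZL} is to combine the variables with the positive weights $(b_j/a_j)^2$.
Such weights are in general not integers, so they cannot be realized by adding
independent copies. We replace them by finitely many dilations, using a simple
quadrature lemma of the kind known for averaging sets \cite{SZ}.

\begin{Lemma}\label{lem:quad}
Let $\alpha_1,\dots,\alpha_g>0$. There are nonempty finite families $(x_{i,r})_r$ of
nonzero real numbers, $1\le i\le g$, and numbers $w_m$ such that
$$
\sum_r x_{i,r}^m=0\quad(m\text{ odd}),\qquad
\sum_r x_{i,r}^m=\alpha_iw_m\quad(m=2,4,\dots,2g).
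$$
\end{Lemma}

\begin{proof}
Let $\Psi(t)=(t_1^k+\dots+t_g^k)_{k=1}^g$ and $t^\circ=(1,2,\dots,g)$. The
Jacobian of $\Psi$ at $t^\circ$ is a nonzero multiple of a Vandermonde
determinant. Hence for every $\beta$ close to $1$ there is
$t(\beta)\in(0,\infty)^g$ with $\Psi(t(\beta))=\beta\Psi(t^\circ)$. For large
$\lambda$ write $\lambda\alpha_i=n_i\beta_i$ with
$n_i=\lfloor\lambda\alpha_i\rfloor$, so that $\beta_i$ is close to $1$. Let the
$i$-th family consist of the numbers $\pm\sqrt{t_l(\beta_i)}$, $1\le l\le g$,
each taken $n_i$ times. Its odd power sums vanish, and for $k\le g$ its power sum
of order $2k$ is $2\lambda\alpha_i\Psi_k(t^\circ)$.
\end{proof}

\begin{Theorem}\label{thm:summand}
Let $a_j,b_j$, $1\le j\le n$, be nonzero real numbers. There are real numbers
$t_{j,r}$, $1\le r\le R$, with all $t_{j,1}\ne0$, which have the following
property in every exchangeability system. If $X_1,\dots,X_n$ are independent and
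$Y_1=\sum a_jX_j$ is independent of $Y_2=\sum b_jX_j$, then
$$
Z=\sum_{j,r}t_{j,r}X_j^{[r]}
$$
is centered Gaussian for any independent copies of $(X_1,\dots,X_n)$.
\end{Theorem}

\begin{proof}
Let $c_1,\dots,c_g$ be the distinct values of $b_j/a_j$, and let $V_i$ be the sum
of those $a_jX_j$ for which $b_j/a_j=c_i$. The $V_i$ are independent,
$Y_1=\sum V_i$ and $Y_2=\sum c_iV_i$.

Since cumulants do not factor, we have to treat all blocks at once. Fix a
partition $\pi$. For a map $f$ from the blocks of $\pi$ to $\{1,\dots,g\}$, let
$K_\pi(V_f)$ be the cumulant in which each block $B$ is filled with $V_{f(B)}$.
Define a multilinear form in vectors $v_B\in\IR^g$, $B\in\pi$, by
$$
\Phi\bigl((v_B)_B\bigr)=\sum_f K_\pi(V_f)\prod_{B\in\pi}v_B(f(B)).
$$
Put $c^l=(c_1^l,\dots,c_g^l)$. If each block $B$ is filled with $l_B$ entries
$Y_2$ and $|B|-l_B$ entries $Y_1$, the resulting cumulant is
$\Phi((c^{l_B})_B)$, because the $V_i$ are independent. It vanishes as soon as
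$0<l_B<|B|$ for one block, because $Y_1$ and $Y_2$ are independent. Thus with
$$
E_m=\lin\{c^l:0\le l\le m\},\qquad E_m^\circ=\lin\{c^l:0<l<m\},
$$
we have
\begin{equation}\label{eq:Phi}
\Phi\bigl((v_B)_B\bigr)=0\quad\text{if $v_B\in E_{|B|}$ for all $B$ and
$v_B\in E^\circ_{|B|}$ for some $B$.}
\end{equation}
The $c_i$ are distinct and nonzero, so $E_m^\circ=\IR^g$ for $m>g$ by
Vandermonde's determinant.

Apply Lemma~\ref{lem:quad} with $\alpha_i=c_i^2$, pad the families with zeros to
a common length $R$, and put
$$
Z=\sum_{i,r}x_{i,r}V_i^{[r]},\qquad
p_m=\Bigl(\sum_r x_{i,r}^m\Bigr)_{i=1}^g .
$$
Then $Z$ has the stated form, and \eqref{eq:copies} gives
$K_\pi(Z)=\Phi((p_{|B|})_B)$. We have $p_1=0$ and $p_2=w_2c^2\in E_2$. For
$m\ge3$ we have $p_m\in E_m^\circ$: this is automatic if $m>g$, and otherwise
$p_m$ is a multiple of $c^2$. Hence $K_\pi(Z)=0$ if $\pi$ has a singleton, and by
\eqref{eq:Phi} also if $\pi$ has a block of size at least three.
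\end{proof}

We come to the main result. The implication (iii)$\Rightarrow$(i) adapts
Linnik's observation \cite{Lin}.

\begin{Theorem}\label{thm:main}
For an ample exchangeability system the following are equivalent.
\begin{enumerate}
\item[(i)] Cram\'er's theorem holds.
\item[(ii)] The Skitovi\v{c}--Darmois theorem holds.
\item[(iii)] The Skitovi\v{c}--Darmois theorem holds for the single pair of forms
$X_1+X_2+X_3$ and $X_1+X_2-X_3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (i) and the hypothesis of (SD). The summands $t_{j,r}X_j^{[r]}$ of the
Gaussian variable in Theorem~\ref{thm:summand} are independent, so they are
Gaussian. Since $t_{j,1}\ne0$ and $K_\pi(X_j^{[1]})=K_\pi(X_j)$, each $X_j$ is
Gaussian. This proves (ii), and (iii) is a special case of (ii).

Assume (iii). It suffices to prove (C) for two summands, since each summand is
independent of the sum of the others. Let $X=X_1+X_2$ be Gaussian with $X_1$,
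$X_2$ independent. Take two independent copies of $(X_1,X_2)$ and put
$Y_\pm=X^{[1]}\pm X^{[2]}$. For signs $\eps_i$ we have
$$
K_\pi(Y_{\eps_1},\dots,Y_{\eps_\ell})
=K_\pi(X)\prod_{B\in\pi}\Bigl(1+\prod_{i\in B}\eps_i\Bigr).
$$
Suppose some block carries both signs. If it is a pair, the product vanishes. If
it is larger, $K_\pi(X)$ vanishes. So $Y_+$ and $Y_-$ are independent, and (iii)
applies to the independent variables $X_1^{[1]}$, $X_2^{[1]}$, $X^{[2]}$.
\end{proof}

\begin{Remark}
In an arbitrary system, (SD) therefore holds whenever (C) holds in the ample
extension. Theorem~\ref{thm:main} and its proof also remain valid if
``Gaussian'' is read in the narrower sense of a centered Gaussian plus a
constant.
\end{Remark}

\section{The $q$-Gaussian systems}\label{sec:q}

Let $-1<q<1$. For a real Hilbert space $K$ let $\Gamma_q(K)$ be the von Neumann
algebra generated by the fields $s(h)=a(h)+a^*(h)$ on the $q$-Fock space, where
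$a(h)a^*(h')-q\,a^*(h')a(h)=\langle h,h'\rangle$. Its vacuum state $\phi$ is a
faithful trace, and $L^2(\Gamma_q(K))$ is the Fock space \cite{BKS}. Fix an
infinite dimensional $H$. The \emph{$q$-Gaussian system} consists of
$\cA=\Gamma_q(H)$, $\cU=\Gamma_q(H\otimes\ell^2)$ and the embeddings induced by
$h\mapsto h\otimes e_k$. It is ample, because $H$ admits infinitely many
isometries with orthogonal ranges. For $q=0$ it is a free system.

\begin{Theorem}\label{thm:q}
If $q\ne0$, then \textup{(M)}, \textup{(C)} and \textup{(SD)} hold in the
$q$-Gaussian system, and its Gaussian elements are exactly the operators
$c+s(h)$ with $c\in\IR$, $h\in H$. If $q=0$, all three statements fail.
\end{Theorem}

The closest earlier results concern one or two fixed chaoses: the fourth moment
theorems of \cite{DNN,KM}, and the asymptotic Cram\'er theorems for Wiener and
Wigner integrals of \cite{BB}. Here the chaos expansion is unrestricted. The
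point is that for $q\ne0$, cumulants with crossings detect each chaos
separately.

Let $P_n$ be the projection onto the $n$-th chaos and write
$f(N)=\sum_nf(n)P_n$. Let $E_K$ be the trace preserving conditional expectation
onto $\Gamma_q(K)$. We need three standard facts. The first two follow from the
Wick formula \cite{BKS,EP}, and the third is Bo\.zejko's inequality \cite{Boz}.
\begin{enumerate}
\item[(a)] If $x_1,\dots,x_r$ live over mutually orthogonal subspaces and $x_i$
lies in the chaos of order $n_i$, then $x_1\cdots x_r$ lies in the chaos of order
$\sum n_i$.
\item[(b)] If $x\in\Gamma_q(K)$ and $z,z'\in\Gamma_q(K^\perp)$, then
$$
E_K(zxz')=\sum_{k\ge0}\phi(P_kz\cdot P_kz')\,q^{kN}x .
$$
\item[(c)] $\|P_nx\|\le C_q(n+1)\|x\|_2$.
\end{enumerate}
By (c), $f(N)$ is a bounded map on $\cU$ with the operator norm, and its norm is
at most $C_q\sum(n+1)|f(n)|$. For the rest of the section, up to the proof of
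Theorem~\ref{thm:q}, we assume $q\ne0$.

\begin{Lemma}\label{lem:T}
Let $X\in\cA$ be a nonconstant random variable and $z=X-\phi(X)$. There are
$r\ge1$ and a map $T=h(N)$ with the following properties.
\begin{enumerate}
\item If $k_1,\dots,k_r$ are distinct, $K$ is the orthogonal complement of the
spaces $H\otimes e_{k_i}$, and $x\in\Gamma_q(K)$, then
$$
E_K\bigl(z^{(k_1)}\cdots z^{(k_r)}\,x\,z^{(k_1)}\cdots z^{(k_r)}\bigr)=Tx .
$$
\item Every $P_n$ is a norm limit, as a map on $\cU$, of polynomials in $T$
without constant term.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $w_m=\|P_mz\|_2^2$, so $w_0=0$. We integrate out the labels $k_1,k_2,\dots$
in this order by (b). The first step produces
$\sum_mw_mq^{mN}(z^{(k_2)}\cdots z^{(k_r)}x)$, and by (a) the map $q^{mN}$ acts on
each factor separately. Continuing in this way we obtain (1) with
$$
h(n)=\sum_{m_1,\dots,m_r}w_{m_1}\cdots w_{m_r}\,
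q^{\sum_{i<j}m_im_j+n\sum_im_i}.
$$
Let $m_0\ge1$ be minimal with $w_{m_0}>0$, and let $h_0(n)$ be the term in which
all $m_i=m_0$. If $m_i=m_0+u_i$, the exponent of $q$ exceeds the one in $h_0(n)$
by at least $(r-1)\sum u_i$. Hence
$$
\Bigl|\frac{h(n)}{h_0(n)}-1\Bigr|
\le\Bigl(1+|q|^{r-1}\frac{\|z\|_2^2}{w_{m_0}}\Bigr)^r-1 ,
$$
which tends to $0$ as $r\to\infty$, uniformly in $n$. Since
$h_0(n+1)=q^{rm_0}h_0(n)$, for large $r$ the sequence $|h(n)|$ is positive,
strictly decreasing and exponentially small.

Fix $n_0$. On the compact set $\{0\}\cup\{h(n):n\ge0\}$, the function which is
$1/h(n_0)$ at $h(n_0)$ and zero elsewhere is continuous. Approximate it uniformly
by polynomials $g_j$. Since $\sum(n+1)|h(n)|<\infty$, (c) shows that
$Tg_j(T)\to P_{n_0}$.
\end{proof}

Next we construct nonnegative functionals out of cumulants. Let $d\ge2$ and let
$m=2k$ with $k\ge2$ even. For selfadjoint $Y\in\cA$ put $u=P_2((P_dY)^2)$. The
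map $Bv=P_2(uv)$ is a bounded selfadjoint operator on the second chaos, and we
set
$$
\Delta_{m,d}(Y)=\langle B^{k-2}u,u\rangle=\|B^{(k-2)/2}u\|_2^2 .
$$

\begin{Proposition}\label{prop:Delta}
\begin{enumerate}
\item $\Delta_{m,d}(Y)\ge0$, with equality if and only if $P_dY=0$.
\item Fix a nonconstant random variable $X$. Then $\Delta_{m,d}(Y)$ is a limit of
finite linear combinations, with coefficients not depending on $Y$, of cumulants
$K_\pi$ of the following kind. The partition $\pi$ has a crossing, one block has
size $m$ and is filled with $Y$, and all other blocks are pairs filled with $X$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) We claim that $P_2(y^2)\ne0$ for every nonzero selfadjoint $y$ in a chaos of
positive order. For a unit vector $e$, the element
$$
s(e)^2-1=a^*(e)^2+a(e)^2+(1+q)\,a^*(e)a(e)
$$
lies in the second chaos. By traciality,
$$
\phi\bigl(y^2(s(e)^2-1)\bigr)=\phi\bigl(y(s(e)^2-1)y\bigr)
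=(1+q)\|a(e)y\Omega\|^2 ,
$$
where $\Omega$ is the vacuum vector. This is nonzero for some $e$, since only
multiples of $\Omega$ are killed by all annihilation operators. The claim follows.

If $P_dY\ne0$, the claim gives first $u\ne0$ and then $Bu=P_2(u^2)\ne0$. As $B$ is
selfadjoint, $B^ju\ne0$ for all $j$. The converse is clear.

(2) For $y_1,\dots,y_m\in\cU$ define
$$
u_j=P_2(P_dy_{2j-1}\cdot P_dy_{2j}),\qquad v_k=u_k,\qquad
v_j=P_2(u_jv_{j+1})\quad(2\le j<k),
$$
and $F(y_1,\dots,y_m)=\phi(u_1v_2)$. Take $y_i=Y^{(\sigma(i))}$, where
$\sigma\in\Pi_m$ and $\sigma(i)$ is the number of the block containing $i$. If
$y_{2j-1}$ and $y_{2j}$ have different labels, then $u_j=0$ by (a), because
$2d\ne2$. Again by (a), the product of two elements of the second chaos with
different labels lies in the fourth chaos. So $F$ vanishes unless all labels
agree, and in that case it equals $\Delta_{m,d}(Y)$. Therefore
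\begin{equation}\label{eq:F}
\Delta_{m,d}(Y)=\sum_{\sigma\in\Pi_m}\mu(\sigma,\hat1_m)\,
F(Y^{(\sigma(1))},\dots,Y^{(\sigma(m))}).
\end{equation}

By Lemma~\ref{lem:T}(2), $F$ is a limit of linear combinations of functionals $F'$
in which every projection is replaced by a positive power of $T$. Realize each
application of $T$ by Lemma~\ref{lem:T}(1), using new labels each time. Then
$F'(Y^{(\sigma(1))},\dots,Y^{(\sigma(m))})$ becomes a partitioned moment of a fixed
word in $Y$ and $z$. Its partition consists of $\sigma$ on the letters $Y$ and a
fixed pairing of the letters $z$.

Let $\pi$ consist of this pairing together with one block containing all letters
$Y$. It has a crossing, since $T$ is applied to each single letter $Y$. In the
sum $K_\pi=\sum_{\rho\le\pi}\mu(\rho,\pi)\phi_\rho$, every $\rho$ which splits a
pair contributes zero, because $z$ is centered and then occurs alone with its
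label. What remains is the right side of \eqref{eq:F} with $F'$ in place of $F$.
Finally, $z$ may be replaced by $X$ in $K_\pi$, since it occurs only in pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Let $q\ne0$. The elements $c+s(h)$ are Gaussian by the Wick formula. Conversely,
let $X$ be nonconstant with bounded blocks. Proposition~\ref{prop:Delta}(2) with
$Y=X$ and $m$ large gives $\Delta_{m,d}(X)=0$. Hence $P_dX=0$ for all $d\ge2$,
that is, $X=c+s(h)$. This proves (M).

Let $X=X_1+X_2$ be Gaussian with $X_1$, $X_2$ independent. If $X$ is constant, so
are $X_1$ and $X_2$, because variances add. Otherwise apply
Proposition~\ref{prop:Delta}(2) with this $X$ and $m=4$. Mixed cumulants vanish,
so each cumulant occurring there for $Y=X$ is the sum of the corresponding
cumulants for $Y=X_1$ and $Y=X_2$. Consequently
$$
0=\Delta_{4,d}(X)=\Delta_{4,d}(X_1)+\Delta_{4,d}(X_2).
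$$
Both terms are nonnegative, so $P_dX_1=P_dX_2=0$ for $d\ge2$. This proves (C),
and (SD) follows from Theorem~\ref{thm:main}.

For $q=0$ the algebra contains free variables with any prescribed compactly
supported laws. Take free $X$, $X'$ whose only nonzero free cumulants are
$\kappa_2=1$ and $\kappa_3=\eps_0^3$. As in \cite{BV}, $X$ violates (M) and $X-X'$
violates (C). Hence (SD) fails too.
\end{proof}

\section{Marcinkiewicz' theorem is independent of Cram\'er's theorem}
\label{sec:marc}

One might now hope that all three theorems are equivalent. This is false in both
directions. In particular Theorem~\ref{thm:main} applies to systems which the
criterion of \cite{L2} does not cover, and Cram\'er's theorem cannot be replaced
in it by Marcinkiewicz' theorem.

\begin{Theorem}\label{thm:indep}
There are ample exchangeability systems of bounded operators, with faithful
tracial states, in which
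\begin{enumerate}
\item[(i)] \textup{(C)} and \textup{(SD)} hold but \textup{(M)} fails;
\item[(ii)] \textup{(M)} holds but \textup{(C)} and \textup{(SD)} fail.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\nu$ be a centered, compactly supported probability measure. Let $\cA$ be
the algebra of noncommutative polynomials in selfadjoint generators $x_i,y_i$,
$i\in\IN$, and let $\cU$ be the polynomial algebra in $x_i^{(k)},y_i^{(k)}$. We
equip $\cU$ with the state
$$
\phi=\tfrac12(\phi'+\phi'').
$$
Under $\phi'$ the generators are the fields of an orthonormal family for
$q=\frac12$. Under $\phi''$ they are free, the $x$'s have law $\nu$, and the $y$'s
are standard semicircular.

A polynomial of degree $d$ has a nonzero component in the $d$-th chaos with
respect to $\phi'$. So $\phi'$ is faithful, and $\phi$ is a faithful trace whose
GNS representation is bounded. Both states are invariant under permutations of
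the $x$'s and of the $y$'s, so we obtain an ample system. Its cumulants are
$K_\pi=\frac12(K'_\pi+K''_\pi)$, and $K''_\pi=0$ if $\pi$ has a crossing.

Proposition~\ref{prop:Delta}(2) involves only partitions with a crossing. It
therefore holds with $2K_\pi$ in place of $K'_\pi$, the functionals
$\Delta_{m,d}$ being formed with respect to $\phi'$. The proof of
Theorem~\ref{thm:q} now gives two facts.
\begin{itemize}
\item A polynomial with bounded blocks has degree at most one.
\item If $X_1+X_2$ is Gaussian and $X_1,X_2$ are independent, then $X_1$ and $X_2$
have degree at most one.
\end{itemize}
In the second fact, the case of a constant sum follows from the additivity of
$K_2$, because $K_2$ is at least half the variance with respect to $\phi'$.

It remains to examine $X=c+\sum\alpha_ix_i+\sum\beta_iy_i$. If $\pi$ has a block
of size at least three, then $K'_\pi(X)=0$. With respect to $\phi''$,
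\begin{equation}\label{eq:lin}
\kappa_m(X)=\kappa_m(\nu)\sum_i\alpha_i^m\qquad(m\ge3).
\end{equation}
Thus $X$ is Gaussian if and only if \eqref{eq:lin} vanishes for all $m\ge3$, and it
has bounded blocks if and only if \eqref{eq:lin} vanishes for all large $m$. We now
choose $\nu$ by Theorem~\ref{thm:BV}.

(i) Let $\kappa_4(\nu)=\eps_0^4$, and $\kappa_m(\nu)=0$ for all other $m\ge3$. Then
$x_1$ violates (M). For $X$ as above, $K_4(X)=\frac12\eps_0^4\sum\alpha_i^4\ge0$,
with equality exactly when $X$ is Gaussian. Since $K_4$ is additive for
independent summands, (C) holds.

(ii) Let $\kappa_m(\nu)=\eps_0^m$ for odd $m\ge3$ and $\kappa_m(\nu)=0$ for even
$m\ge4$. Then $x_1-x_2$ is Gaussian and $x_1$ is not, so (C) fails. If $X$ has
bounded blocks, then $\sum\alpha_i^m=0$ for all large odd $m$. By Vandermonde's
determinant each $t>0$ occurs among the $\alpha_i$ as often as $-t$. So all odd
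power sums vanish and $X$ is Gaussian. Hence (M) holds.

The assertions on (SD) follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{Remark}
Together with Theorem~\ref{thm:q}, this realizes all four combinations of (M) and
(C). The algebras in Theorem~\ref{thm:indep} are not norm closed. We have not been
able to decide whether (M) and (C) remain independent among ample systems of von
Neumann algebras.
\end{Remark}

\section{Quadratic forms. The noncentral $\chi^2$-distribution}\label{sec:chi}

Let $X_1,\dots,X_n$, $n\ge2$, be independent copies of $X$, and put
$$
Y_a=\sum_{i=1}^n(X_i+a_i)^2,\qquad a\in\IR^n .
$$
The last proposition of \cite{L2} states that for centered Gaussian $X$ the
distribution of $Y_a$ depends only on $|a|^2=\sum a_i^2$. The converse is due to
Kagan and Shalaevskii in the classical case (see \cite{KLR}) and is proved in
\cite{HKNY} in the free case; see also \cite{EL}. The general case is left open in
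\cite{L2}. The answer depends on the meaning of the word ``distribution''. If all
partitioned cumulants are taken into account, the problem reduces to the
P\'olya-type argument of \cite[\S2]{L2}.

\begin{Proposition}\label{prop:chi}
$X$ is centered Gaussian if and only if every $K_\pi(Y_a)$ depends only on $|a|$.
\end{Proposition}

\begin{proof}
If $X$ is centered Gaussian, the joint cumulants of $(X_1,\dots,X_n)$, and hence
all their partitioned moments, are invariant under orthogonal transformations.
This gives one direction.

Conversely, let $u$ be a unit vector and $L_u=\sum u_iX_i$. Then
$Y_{tu}-t^2=\sum X_i^2+2tL_u$, and by assumption the partitioned moments of this
element do not depend on $u$. Comparing leading coefficients in $t$, we see that
the same is true for $L_u$. Now
$K_\pi(L_u)=K_\pi(X)\prod_{B\in\pi}\sum_iu_i^{|B|}$. For $u=e_1$ the product is $1$.
For $u=(e_1-e_2)/\sqrt2$ it is less than $1$ unless $\pi$ is a pair partition.
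\end{proof}

For the ordinary law the converse is false, and it stays false if all full
cumulants are added. In fact these data, taken over all quadratic polynomials at
once, do not detect Gaussianity. The example combines the usual linearization of
polynomials by matrices with an alternating form, in the manner of polynomial
identities for matrix algebras.

\begin{Theorem}\label{thm:chi}
There is a system of von Neumann algebras with a faithful trace, containing
independent copies $X_1,X_2,\dots$ of a random variable $X$, such that
\begin{enumerate}
\item $X$ is not Gaussian, and $\phi(X_{i_1}\cdots X_{i_\ell})=0$ whenever some
index occurs exactly once;
\item for a suitable centered Gaussian sequence $G_1,G_2,\dots$, every polynomial
$Q$ of degree at most two with complex coefficients has the same moments at
$(X_i)$ as at $(G_i)$.
\end{enumerate}
In particular the law of $Y_a$ and all $K_m(Y_a)$ depend only on $|a|$.
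\end{Theorem}

\begin{proof}
We first choose the coefficients. Consider homogeneous polynomials of degree $9$
in the entries of a Hermitian $9\times9$ matrix $C$. Define a linear functional on
them by
$$
\Lambda(C_{\alpha_1\alpha_2}C_{\alpha_2\alpha_3}\cdots C_{\alpha_9\alpha_1})
=\sgn\alpha
$$
for every permutation $\alpha$ of $\{1,\dots,9\}$, and $\Lambda=0$ on all other
monomials. A cyclic shift and the reversal of nine letters are even permutations.
So $\Lambda$ is well defined and commutes with complex conjugation. Hence it is a
finite combination of evaluations, $\Lambda(p)=\sum_r\lambda_rp(C_r)$, with
$\lambda_r$ real and $C_r$ Hermitian. Put
$$
\eta(b)=\sum_rC_rbC_r,\qquad
\theta(b_1,\dots,b_8)=\sum_r\lambda_rC_rb_1C_r\cdots b_8C_r .
$$
Identify the algebra $D$ of diagonal matrices with $\IC^9$. For $b_j\in D$ the
definition of $\Lambda$ shows that $\theta(b_1,\dots,b_8)$ is diagonal, with entries
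\begin{equation}\label{eq:theta}
\theta(b_1,\dots,b_8)_{ii}=\det(e_i,b_1,\dots,b_8).
\end{equation}
The functional $\Lambda$ is invariant under conjugation of $C$ by diagonal sign
matrices. Replacing each $C_r$ by its $2^9$ conjugates, with weights
$2^{-9}\lambda_r$, we may assume $\eta(D)\subseteq D$. Adding one diagonal matrix
$C_0$ with $\lambda_0=0$, we may also assume that $h=\eta(1)$ has distinct diagonal
entries.

For small $\eps>0$, Theorem~\ref{thm:BV} provides a free family $Z_{r,i}$ whose only
nonzero free cumulants are $\kappa_2=1$ and $\kappa_9=\eps\lambda_r$. Let $\cA$ be
the tensor product of $M_9(\IC)$ with the von Neumann algebra of this family, with
the trace $\tr\otimes\tau$. The embeddings fix $M_9(\IC)$ and take free copies in
the second factor. Put
$$
X_i=\sum_rC_r\otimes Z_{r,i},\qquad X=X_1,
$$
and let $G_i$ be the same expression for $\eps=0$. The $X_i$ are independent copies
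of $X$, and
$$
K_\pi(X)=\sum_{r_1,\dots,r_\ell}\tr(C_{r_1}\cdots C_{r_\ell})\,
K_\pi(Z_{r_1,1},\dots,Z_{r_\ell,1}),
$$
where the cumulants on the right are those of the free system. Thus the $G_i$ are
centered Gaussian.

(1) The second assertion holds because the $Z_{r,i}$ are free and centered. Let
$\pi$ have one block of size nine, with $j$ adjacent pairs inserted in its $j$-th
gap for $1\le j\le8$. By \eqref{eq:theta},
$$
K_\pi(X)=\eps\tr\theta(h,h^2,\dots,h^8)=\frac\eps9\det(1,h,\dots,h^8)\ne0 .
$$

(2) We may drop the constant term and write
$Q=\sum_{i,j\le n}d_{ij}X_iX_j+\sum_{i\le n}d_iX_i$. Let $t$ be a formal variable and
let $E_{ij}$, $0\le i,j\le n$, be matrix units. Put
$$
\gamma_i=tE_{0i}+t\sum_{j\ge1}d_{ji}E_{j0}+t^2d_iE_{00},\qquad
W=\sum_i\gamma_i\otimes X_i .
$$
The $(0,0)$ entry of $(1-W)^{-1}$ is $(1-t^2Q)^{-1}$. So the moments of $Q$ are
determined by the power series $M=(\mathrm{id}\otimes\tau)(1-W)^{-1}$, an
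$(n+1)\times(n+1)$ matrix over $M_9(\IC)[[t]]$. In the free moment-cumulant formula
\cite{NS}, decompose each noncrossing partition along the block of its first
letter. This gives
\begin{equation}\label{eq:M}
M=1+\sum_{i,r}\bigl((\gamma_i\otimes C_r)M\bigr)^2
+\eps\sum_{i,r}\lambda_r\bigl((\gamma_i\otimes C_r)M\bigr)^9 .
\end{equation}
Since $\gamma_i=O(t)$, this equation has a unique solution, obtained by iteration.

Let $M_0$ be the solution for $\eps=0$. Its entries lie in $D[[t]]$, because
$\eta(D)\subseteq D$. The matrix $\gamma_i$ is supported in one row and one column,
so it factors as $\xi_i\zeta_i$, with $\xi_i$ of size $(n+1)\times2$ and $\zeta_i$ of
size $2\times(n+1)$. Insert $M_0$ into the last sum of \eqref{eq:M} and fix $i$.
Every entry of the result is a combination of terms containing a factor
$\theta(b_1,\dots,b_8)$, where each $b_j$ is one of the four entries of
$\zeta_iM_0\xi_i$. Two of the eight arguments coincide, so this factor vanishes by
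\eqref{eq:theta}. Hence $M_0$ solves \eqref{eq:M} for the given $\eps$ as well, and
$M=M_0$. This proves (2).

For the last assertion recall Good's formula \cite{L1}: if $\omega$ is a primitive
$m$-th root of unity, then
$$
K_m(Y_a)=\frac1m\,\phi\Bigl(\Bigl(\sum_{k=1}^m\omega^kY_a^{(k)}\Bigr)^m\Bigr).
$$
The sum inside is a polynomial of degree at most two in the $X_i^{(k)}$, and these
have the same joint distribution as distinct members of $(X_i)$. By (2), the
moments and the full cumulants of $Y_a$ are those of the Gaussian sequence, to
which Proposition~\ref{prop:chi} applies.
\end{proof}

\end{document}
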